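\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\BB{\mathbb B}
\def\Sp{\mathbb S}
\def\ii{\mathrm{i}}
\def\N{\mathfrak{N}}
\def\n{\mathfrak{n}}
\def\Sf{\mathfrak{S}}
\def\Res{\mathcal{R}}
\def\PP{\mathcal{P}}
\def\comp{\mathrm{comp}}
\def\loc{\mathrm{loc}}
\def\osc{\mathrm{osc}}
\def\si{\sigma}
\def\Si{\Sigma}
\def\om{\omega}
\def\vep{\varepsilon}

\begin{document}
\title{On the number of resonances of centrally symmetric potentials of arbitrary sign}
\author{Claude}
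\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in every odd dimension $m\ge3$, each nonzero bounded compactly supported potential with $V(-x)=\overline{V(x)}$ has at least $cR^{m-1}$ purely imaginary resonances of modulus at most $R$, for all large $R$. This covers every even real potential, with no assumption on sign, smoothness or genericity. A bound of this order was obtained by Lax and Phillips and by Vasy for potentials of one sign. For sign-changing potentials the best general bound was linear in $R$ and required smoothness. The exponent $m-1$ is optimal for imaginary resonances, and it is one less than the exponent conjectured for all resonances. We also show that the resonances outside a sector around the imaginary axis have order of growth at least $m-1$. The main new tool, valid for every nonzero potential, is a lower bound on the number of exponentially large singular values of the scattering matrix at imaginary frequencies.
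\end{abstract}

{\small\noindent MSC-classes: 35B34, 35P25, 35J10, 47A40, 81U05, 81Q12

\tableofcontents}

\section{Introduction}

\subsection{The problem and related studies}

Let $m\ge3$ be odd and let $V$ be a bounded function on $\RR^m$ with compact support. The resolvent $(H_V-z^2)^{-1}$ of the Schr\"odinger operator $H_V=-\Delta+V$, viewed as a map from $L^2_\comp$ to $L^2_\loc$, continues meromorphically from the upper half-plane to $\CC$. Its poles, repeated according to multiplicity, form the multiset $\Si(H_V)$ of \emph{resonances}. Their \emph{counting function} is
\[
\N_V(R):=\#\{k\in\Si(H_V):|k|\le R\}.
\]
Zworski \cite{Z89b}, sharpening a result of Melrose \cite{M83}, proved that
\begin{equation}\label{e:upper}
\N_V(R)=O(R^m).
\end{equation}
He conjectured that this order is attained for every real $V\neq0$, see \cite[Section 2.7]{Z17}.

Our starting point is the paper of Albeverio and Karabash \cite{AK19}. They decomposed the resonances of finitely many point interactions into finitely many asymptotic sequences, so that the counting function of such a Hamiltonian grows linearly. In their last section they point out that linear growth is also all that is known for a general smooth potential. In other words, the general lower bounds do not distinguish a potential from a perturbation of finite rank.

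To the best of our knowledge, the literature on lower bounds in odd dimensions can be summarized as follows.

A real $V\in C^\infty_\comp\setminus\{0\}$ has infinitely many resonances \cite{SZ96}. After a first quantitative result of Christiansen \cite{C99}, S\'a Barreto \cite{SaB01} proved for such $V$ that
\begin{equation}\label{e:SaB}
\limsup_{R\to\infty}\N_V(R)/R>0 .
\end{equation}
Smith and Zworski \cite{SmZ16} showed that a bounded real $V\ne0$ has at least one resonance, and that it has infinitely many if it belongs to the Sobolev space $H^{(m-3)/2}$. Whether this regularity can be dropped is asked in \cite[Section 2.7]{Z17}. For complex potentials there is no general lower bound, since some of them have no resonances at all \cite{C06}.

The order $m$ is attained for certain radial potentials \cite{Z89a} and for generic potentials \cite{C05,CH05,DV14,Cu26a}. The genericity arguments do not decide whether a given potential is exceptional. For resonances in logarithmic regions produced by singularities of $V$, see \cite{Cu26b}.

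The closest results concern potentials of one sign. Lax and Phillips \cite{LP69} proved that a potential $V\ge0$ which is bounded away from zero on some ball has at least $cR^{m-1}$ resonances on the segment $[-\ii R,0]$. Such resonances are called \emph{antibound states}. A small negative part is allowed in \cite{MS84}, and Vasy \cite{V97} treated negative potentials. These proofs use the monotonicity of the scattering amplitude in $V$ to compare $V$ with a spherical step. For a general sign-changing potential such a comparison gives no lower bound. See \cite{CH08} for a review, and \cite{C15} for potentials of one sign in even dimensions.

The goal of this paper is to prove the Lax--Phillips bound with no condition on the sign, for all potentials that have a center of symmetry.

\subsection{Overview of the results and of the method}

We consider potentials satisfying
\begin{equation}\label{e:sym}
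V(-x)=\overline{V(x)}\quad\text{for almost all }x\in\RR^m .
\end{equation}
Equivalently, the Fourier transform of $V$ is real. A real potential satisfies \eqref{e:sym} exactly when it is even. Since translations do not change $\Si(H_V)$, the center of symmetry may be any point.

Our main result, Theorem \ref{t:main}, states that every nonzero bounded compactly supported $V$ satisfying \eqref{e:sym} has at least $cR^{m-1}$ antibound states of modulus at most $R$, for all large $R$. For even real potentials it raises the exponent in \eqref{e:SaB} from $1$ to $m-1$, replaces the upper limit by a lower limit, and removes the smoothness assumption. In particular, it answers the question about infinitely many resonances within this class. Theorem \ref{t:osc} shows that the antibound states are accompanied by many resonances with large real parts.

The exponent $m-1$ cannot be improved for antibound states (Example \ref{ex:ball}). For complex potentials the inversion $x\mapsto-x$ in \eqref{e:sym} cannot be replaced by any other nontrivial orthogonal involution (Example \ref{ex:chr}). We do not reach the conjectured exponent $m$, and we do not remove the symmetry assumption. Section \ref{s:dis} explains where the method stops.

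Write the scattering matrix as $S(z)=I+T(z)$. As in \cite{LP69}, we detect an antibound state $-\ii\si$ by an eigenvalue of $T(\ii\si)$ passing through $-1$. The comparison with a spherical step is replaced by two arguments.

First, for an \emph{arbitrary} $V\neq0$ we show that $T(\ii\si)$ has at least $cR^{m-1}$ exponentially large singular values at some $\si$ comparable with $R$ (Theorem \ref{t:sing}). The product of the first $N$ singular values of $T(z)$ has a subharmonic logarithm. For $N$ of order $R^{m-1}$, this product is very small at low real frequencies but not at high ones. The two-constants principle in a quadrant then forces it to be large on the imaginary axis.

Second, \eqref{e:sym} makes $T(\ii\si)$ self-adjoint. Its kernel grows slowly near the diagonal, because scattering through small angles is only weakly amplified. An operator that is almost nonnegative is controlled by its diagonal blocks. Hence a fixed proportion of the large eigenvalues must be negative, and they must have passed through $-1$.

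Several ingredients are classical. Low-rank approximation of plane waves is standard in the proofs of upper bounds, see \cite{DZ19}. Lemma \ref{l:kernel} is a form of the estimate behind the forward dispersion relation \cite{Kh57}. Lemma \ref{l:pinch} is a variant of the pinching inequality of matrix analysis \cite{H02}.

\textbf{Notation.}
We write $\CC_\pm=\{\pm\im z>0\}$, $\Sp$ for the unit sphere in $\RR^m$, $|\Sp|$ for its area, and $\widehat U(\xi)=\int e^{-\ii x\cdot\xi}U(x)\,dx$. The singular values of a compact operator $K$ are $s_1(K)\ge s_2(K)\ge\dots$, and
\[
\n(t;K):=\#\{j:s_j(K)>t\}.
\]
The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_{\Sf_1}$ and $\|\cdot\|_{\Sf_2}$. We use the standard inequalities
\begin{equation}\label{e:fan}
\n(t_1+t_2;K_1+K_2)\le\n(t_1;K_1)+\n(t_2;K_2),\qquad
\n(t;K)\le t^{-p}\|K\|_{\Sf_p}^p .
\end{equation}
The letter $C$ denotes constants that may depend on $V$ and may change from line to line.

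\section{Resonances and the scattering matrix}

\subsection{Definitions and main theorems}

Throughout the paper $m\ge3$ is odd, $V\in L^\infty(\RR^m)$ is complex-valued, and $\supp V$ is contained in the ball $\BB=\{|x|<a\}$. We use the following facts from \cite[Sections 3.1--3.2]{DZ19}.

\begin{itemize}
\item[(R1)] The free resolvent $\Res_0(z)=(-\Delta-z^2)^{-1}$ extends from $\CC_+$ to an entire family of operators $L^2_\comp\to H^2_\loc$. Its compression $G(z)$ to $L^2(\BB)$ is compact, and $\|G(z)\|\le C_G(1+|z|)^{-1}$ for $\im z\ge0$, where $C_G$ depends only on $m$ and $a$.
\item[(R2)] The operator $\Res_0(z)-\Res_0(-z)$ has the kernel
\[
\ii\gamma z^{m-2}\int_\Sp e^{\ii z\om\cdot(x-y)}\,d\om,\qquad \gamma:=\tfrac12(2\pi)^{1-m}.
\]
\item[(R3)] The resolvent $\Res_V(z)=(H_V-z^2)^{-1}$ extends meromorphically to $\CC$. If $\sum_{j\ge1}(z-k)^{-j}\Pi_j$ is its principal part at $k\ne0$, then the multiplicity of the resonance $k$ is the dimension of $\sum_j\Pi_j[L^2_\comp]$.
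\end{itemize}

For $V\ne0$ put
\[
\varkappa(V):=\|V\|_\infty^{-2}\int_{\RR^m}|\widehat V(\xi)|^2\,\frac{d\xi}{|\xi|}\in(0,\infty).
\]

\begin{thm}\label{t:main}
Let $V\neq0$ satisfy \eqref{e:sym}. Then there exist $c,\delta,R_0>0$ such that
\[
\#\{k\in\Si(H_V):\ \ii k\in[\delta R,R]\}\ \ge\ cR^{m-1}\qquad\text{for all }R\ge R_0 .
\]
The constants $c$ and $\delta$ depend only on $m$, $a$ and $\varkappa(V)$. In particular, they are the same for all nonzero real multiples of $V$.
\end{thm}

The proof is given in Section \ref{ss:proof}. Together with \eqref{e:upper} it yields the following statement.

\begin{cor}
Let $V$ be a nonzero, real, even, bounded function with compact support. Then $cR^{m-1}\le\N_V(R)\le CR^m$ for all large $R$. The zero potential is the only potential satisfying \eqref{e:sym} that has finitely many antibound states.
\end{cor}

To count the resonances away from the imaginary axis, put
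\[
\N^\osc_V(R):=\#\Big\{k\in\Si(H_V)\cap\CC_-:\ |k|\le R,\ |\Arg(\ii k)|\ge\frac{\pi}{2m+2}\Big\},
\]
where $\Arg$ is the principal value of the argument.

\begin{thm}\label{t:osc}
Let $V\ne0$ satisfy \eqref{e:sym}. Then $\limsup_{R\to\infty}R^{1-m}\N^\osc_V(R)>0$.
\end{thm}

This theorem is proved in Section \ref{s:osc}.

\subsection{The scattering matrix and antibound states}

Define $E(z):L^2(\Sp)\to L^2(\BB)$ and $E'(z):L^2(\BB)\to L^2(\Sp)$ by
\[
(E(z)f)(x)=\int_\Sp e^{\ii zx\cdot\om}f(\om)\,d\om,\qquad E'(z)=E(\bar z)^* .
\]
Both families are entire, and (R2) takes the form
\begin{equation}\label{e:stone}
G(z)-G(-z)=\ii\gamma z^{m-2}E(z)E'(z).
\end{equation}
By the analytic Fredholm theorem, $W(z):=(I+VG(z))^{-1}V$ is meromorphic in $\CC$. By (R1) there is $z_0\ge1$ such that
\begin{equation}\label{e:W}
\begin{gathered}
\|VG(z)\|\le\tfrac12,\qquad\|W(z)\|\le2\|V\|_\infty,\qquad\|W(z)-V\|\le C/|z|\\
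\text{for }\im z\ge0,\ |z|\ge z_0 .
\end{gathered}
\end{equation}
The scattering matrix is $S(z)=I+T(z)$, where
\begin{equation}\label{e:T}
T(z):=-\ii\gamma z^{-1}A(z),\qquad A(z):=z^{m-1}E'(z)W(z)E(z).
\end{equation}

\begin{lem}\label{l:E}
There are constants $C_0,C_1$, depending only on $m$ and $a$, such that the following holds for all $z\in\CC$.
\begin{itemize}
\item[(i)] $|z|^{(m-1)/2}\|E(z)\|\le C_0e^{a|\im z|}$, and the same is true for $E'(z)$.
\item[(ii)] If $L\ge e^2a|z|$ is a positive integer and $j>2L^{m-1}$, then $s_j(E(z))\le C_1e^{a|\im z|-L}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For real $x$, \eqref{e:stone} and (R1) give $\gamma|x|^{m-2}\|E(x)\|^2\le2C_G(1+|x|)^{-1}$. This is the required bound on $\RR$. The entire function $z^{(m-1)/2}E(z)$ is $O(|z|^{(m-1)/2}e^{a|\im z|})$. It remains to apply the Phragm\'en--Lindel\"of theorem to its matrix elements in both half-planes.

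(ii) Replace $e^{\ii zx\cdot\om}$ by its Taylor polynomial of degree $L-1$ in $\ii zx\cdot\om$. The error is at most
\[
e^{a|\im z|}\frac{(a|z|)^L}{L!}\le e^{a|\im z|}\Big(\frac{ea|z|}{L}\Big)^L\le e^{a|\im z|-L}.
\]
On $\Sp$, a polynomial in $\om$ of degree less than $L$ is a combination of monomials in which $\om_m$ has exponent $0$ or $1$ and the other exponents are less than $L$. So the approximating operator has rank at most $2L^{m-1}$.
\end{proof}

Take $z=\ii\si$ and $L=\lceil e^2a\si\rceil$. For $j>2L^{m-1}$, Lemma \ref{l:E} and \eqref{e:W} give $s_j(T(\ii\si))\le C\si^{m-2}e^{2a\si-L}$, which tends to $0$ as $\si\to\infty$. Hence
\begin{equation}\label{e:few}
\n(\tfrac12;T(\ii\si))\le2(8a\si)^{m-1}\qquad\text{for all large }\si .
\end{equation}

\begin{lem}\label{l:mult}
For $\si\ge z_0$, the multiplicity of $-\ii\si$ in $\Si(H_V)$ is at least $\dim\ker S(\ii\si)$.
\end{lem}

\begin{proof}
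Put $z=\ii\si$ and $k=-z$. By \eqref{e:stone},
\[
I+VG(k)=(I+VG(z))\big(I-\ii\gamma z^{m-2}W(z)E(z)E'(z)\big).
\]
The first factor is invertible, and the kernels of $I+XY$ and $I+YX$ always have the same dimension. Therefore $\dim\ker(I+VG(k))=\dim\ker S(z)$.

Let $f\in\ker(I+VG(k))$, extended by zero outside $\BB$. Then $(I+V\Res_0(\zeta))f=(\zeta-k)g(\zeta)$ with an entire $L^2(\BB)$-valued function $g$. The resolvent identity $\Res_V(I+V\Res_0)=\Res_0$ gives
\[
\Res_V(\zeta)g(\zeta)=(\zeta-k)^{-1}\Res_0(\zeta)f .
\]
Comparing the residues at $k$, we see that $\Res_0(k)f\in\sum_j\Pi_j[L^2_\comp]$. The map $f\mapsto\Res_0(k)f$ is injective because $(-\Delta-k^2)\Res_0(k)f=f$. Now apply (R3).
\end{proof}

\section{Large singular values for an arbitrary potential}

The symmetry \eqref{e:sym} is not used in this section. Its main result is the following.

\begin{thm}\label{t:sing}
Let $V\neq0$. There is $c_*>0$, depending only on $m$, $a$ and $\varkappa(V)$, such that for every sufficiently large $R$ one can find $\si\in[c_*R,R]$ with
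\[
\n\big(e^{c_*R};T(\ii\si)\big)\ge c_*R^{m-1}.
\]
\end{thm}

\subsection{High frequencies near the real axis}

It is essential in the next lemma that the constants do not depend on $\eta$.

\begin{lem}\label{l:high}
Let $V\ne0$. There are $c_0,c_1>0$ such that, for every fixed $\eta>0$,
\[
\n\big(c_0;A(\rho+\ii\eta)\big)\ge c_1\rho^{m-1}\qquad\text{for all }\rho\ge\rho_0(\eta).
\]
The constant $c_1$ depends only on $m$, $a$ and $\varkappa(V)$.
\end{lem}

\begin{proof}
For $U\in L^\infty(\BB)$ consider the Born approximation $B_U(z):=z^{m-1}E'(z)UE(z)$. Its kernel is $z^{m-1}\widehat U(z(\om-\theta))$. By Lemma \ref{l:E}(i), and since $B_U(z)$ is an integral over $x\in\BB$ of operators of rank one,
\begin{equation}\label{e:born}
\begin{aligned}
\|B_U(z)\|&\le C_0^2e^{2a|\im z|}\|U\|_\infty,\\
\|B_U(z)\|_{\Sf_1}&\le|\Sp|\,|z|^{m-1}e^{2a|\im z|}\|U\|_{L^1}.
\end{aligned}
\end{equation}
Let $\alpha$ be the area of the unit sphere in $\RR^{m-1}$. For a function $\phi\ge0$ on $\RR^m$,
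\begin{equation}\label{e:chord}
\int_\Sp\int_\Sp\phi(\om-\theta)\,d\om\,d\theta
=\alpha\int_{|y|<2}\phi(y)\Big(1-\frac{|y|^2}4\Big)^{\frac{m-3}2}\frac{dy}{|y|}.
\end{equation}
Indeed, the distribution of $\om-\theta$ is rotation invariant, and the angle $\varphi$ between $\om$ and $\theta$ has the density $\alpha|\Sp|\sin^{m-2}\varphi$. Substituting $|y|=2\sin(\varphi/2)$ gives \eqref{e:chord}.

\emph{Real frequencies.} By \eqref{e:chord} and monotone convergence,
\[
\rho^{1-m}\|B_V(\rho)\|_{\Sf_2}^2\to J:=\alpha\varkappa(V)\|V\|_\infty^2\qquad\text{as }\rho\to+\infty .
\]
Define $c_0$ by $4c_0|\Sp|\,\|V\|_{L^1}=J/4$, and put $c_1:=J/(4C_0^4\|V\|_\infty^2)$. Every trace class operator satisfies $\|K\|_{\Sf_2}^2\le t\|K\|_{\Sf_1}+\n(t;K)\|K\|^2$. For large $\rho$ we have $\|B_V(\rho)\|_{\Sf_2}^2\ge\frac34J\rho^{m-1}$. Taking $t=4c_0$ and using \eqref{e:born}, we obtain
\begin{equation}\label{e:real}
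\n(4c_0;B_V(\rho))\ge2c_1\rho^{m-1}.
\end{equation}

\emph{Passage to $z=\rho+\ii\eta$.} Fix $\eta$ and let $\rho\ge\eta$. For $U\in C_\comp^\infty(\BB)$ write $B_V(\rho)=A(z)+K_1+K_2+K_3$, where
\[
K_1=B_V(z)-A(z),\quad K_2=B_{V-U}(\rho)-B_{V-U}(z),\quad K_3=B_U(\rho)-B_U(z).
\]
By \eqref{e:W} and Lemma \ref{l:E}(i), $\|K_1\|=O(1/\rho)$. So $\n(c_0;K_1)=0$ for large $\rho$.

By \eqref{e:born}, $\|K_2\|_{\Sf_1}\le C(\eta)\rho^{m-1}\|V-U\|_{L^1}$. We fix $U$, depending on $\eta$ but not on $\rho$, so close to $V$ in $L^1$ that $\n(c_0;K_2)\le\frac12c_1\rho^{m-1}$.

Finally,
\[
\partial_\zeta\big[\zeta^{m-1}\widehat U(\zeta y)\big]=\zeta^{m-2}\widehat{U_1}(\zeta y),\qquad U_1:=(m-1)U-\operatorname{div}(xU)\in C^\infty_\comp(\BB).
\]
Integrate this identity over $\zeta\in[\rho,z]$ and use the Paley--Wiener bound for $\widehat{U_1}$. It follows that the kernel of $K_3$ is $O\big(\rho^{m-2}(1+\rho|\om-\theta|)^{-m}\big)$. By \eqref{e:chord}, $\|K_3\|_{\Sf_2}^2=O(\rho^{m-3})$. Hence $\n(c_0;K_3)\le\frac12c_1\rho^{m-1}$ for large $\rho$.

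The lemma now follows from \eqref{e:real} and \eqref{e:fan}.
\end{proof}

\subsection{Proof of Theorem \ref{t:sing}}

\emph{Step 1: a subharmonic function.} By \eqref{e:W}, $W$ has finitely many poles $\zeta_l$ in $\overline{\CC_+}$. Repeat them according to their orders and put $b(z):=\prod_l\frac{z-\zeta_l}{z+\ii}$. Then $bW$ is holomorphic near $\overline{\CC_+}$ and bounded on $\overline{\CC_+}$, and $b(z)\to1$ as $z\to\infty$. Define
\[
\Phi(z):=\beta\,b(z)A(z),\qquad\beta^{-1}:=C_0^2\sup_{\im z\ge0}\|b(z)W(z)\| .
\]
By Lemma \ref{l:E}(i), $\|\Phi(z)\|\le e^{2a\im z}$ for $\im z\ge0$.

Let $L$ be a large integer and $N:=4L^{m-1}$. Consider
\[
u(z):=\sum_{j=1}^N\log s_j(\Phi(z))=\log\big\|\textstyle\bigwedge^N\Phi(z)\big\| .
\]
As the logarithm of the norm of a holomorphic function, $u$ is subharmonic near $\overline{\CC_+}$. It satisfies
\begin{equation}\label{e:u1}
u(z)\le2aN\im z\qquad\text{for }\im z\ge0 .
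\end{equation}
Put $t_0:=L/(e^2a)$. For $0\le t\le t_0$ and $j>N/2$, Lemma \ref{l:E} gives
\[
s_j(\Phi(t))\le C_0^{-1}C_1t_0^{(m-1)/2}e^{-L}\le e^{-L/2}
\]
when $L$ is large. The other singular values are at most $1$. Thus
\begin{equation}\label{e:u2}
u(t)\le-NL/4\qquad\text{for }0\le t\le t_0 .
\end{equation}

\emph{Step 2: the constants.} With $c_0,c_1$ from Lemma \ref{l:high}, put
\begin{gather*}
K:=\max\Big\{\frac1{e^2a},\Big(\frac4{c_1}\Big)^{\frac1{m-1}}\Big\},\qquad c_2:=\frac1{54\pi e^4a^2K^3},\\
\vep:=\frac{2Kc_2}3,\qquad M:=\frac{6a}{c_2}.
\end{gather*}
These four numbers depend only on $m$, $a$ and $\varkappa(V)$. Next fix $\eta>0$ so large that $c_2\eta>\log\frac2{\beta c_0}$, and let
\[
\rho:=KL,\qquad z:=\rho+\ii\eta .
\]
Then $t_0\le\rho$ and $N\le c_1\rho^{m-1}$. For large $L$ we also have $\eta\le\rho/2$, $|b(z)|\ge1/2$ and $\rho\ge\rho_0(\eta)$. So Lemma \ref{l:high} gives
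\begin{equation}\label{e:u3}
u(z)\ge N\log\frac{\beta c_0}2>-c_2N\eta .
\end{equation}

\emph{Step 3: the Poisson inequality in the quadrant.} By \eqref{e:u1}, the subharmonic function $w\mapsto u(\sqrt w)$ on $\CC_+$ is bounded above by a multiple of $|w|^{1/2}$. By the Phragm\'en--Lindel\"of principle it does not exceed the Poisson integral of its boundary values. At $w=z^2$ this reads
\begin{equation}\label{e:poisson}
u(z)\le\frac{4\rho\eta}\pi\int_0^\infty\frac{u(t)\,t\,dt}{|z^2-t^2|^2}
+\frac{4\rho\eta}\pi\int_0^\infty\frac{u(\ii t)\,t\,dt}{|z^2+t^2|^2}.
\end{equation}
We have $u\le0$ on $\RR$, and $|z^2-t^2|\le3\rho^2$ for $0\le t\le t_0$. By \eqref{e:u2}, the first term in \eqref{e:poisson} is at most
\[
-\frac{NL}4\cdot\frac{4\rho\eta}{9\pi\rho^4}\cdot\frac{t_0^2}2=-3c_2N\eta .
\]
Since $|z^2+t^2|\ge\rho^2-\eta^2+t^2\ge\frac34(\rho^2+t^2)$, the weight in the second term is at most $3\rho\eta t(\rho^2+t^2)^{-2}$.

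Suppose that $u(\ii t)\le\vep NL$ for all $t\in[0,M\rho]$. Using \eqref{e:u1} for $t>M\rho$, we bound the second term by
\[
\vep NL\cdot\frac{3\eta}{2\rho}+\int_{M\rho}^\infty\frac{3\rho\eta}{t^3}\,2aNt\,dt
=\frac{3\vep}{2K}N\eta+\frac{6a}MN\eta=2c_2N\eta .
\]
Then $u(z)\le-c_2N\eta$, which contradicts \eqref{e:u3}. Hence, for every large $L$, there is $\si\in[0,MKL]$ such that
\begin{equation}\label{e:u4}
u(\ii\si)>\vep NL .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{e:u1} and \eqref{e:u4}, $\si>\vep L/(2a)$. Let $p$ be the number of indices $j\le N$ with $s_j(\Phi(\ii\si))>e^{\vep L/2}$. No singular value exceeds $e^{2aMKL}$, so \eqref{e:u4} gives
\[
\vep NL<2aMKL\,p+\vep NL/2,\qquad\text{that is,}\qquad p>\frac{\vep L^{m-1}}{aMK}.
\]
By \eqref{e:T}, $T(\ii\si)=-\gamma\,(\beta\si b(\ii\si))^{-1}\Phi(\ii\si)$. Therefore $\n(e^{\vep L/4};T(\ii\si))\ge p$ for large $L$. Taking $L=\lfloor R/(MK)\rfloor$, we obtain the theorem with a constant $c_*$ determined by $m,a,\vep,M,K$. \qed

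\section{Central symmetry and antibound states}

\subsection{Negative eigenvalues of the scattering matrix}

Let $\PP$ be the operator $(\PP h)(x)=h(-x)$ in $L^2(\BB)$. Then $E'(\ii\si)=E(\ii\si)^*\PP$. Since $m$ is odd, \eqref{e:T} becomes
\begin{equation}\label{e:Tim}
T(\ii\si)=(-1)^{\frac{m+1}2}\gamma\si^{m-2}E(\ii\si)^*\,\PP W(\ii\si)\,E(\ii\si).
\end{equation}

\begin{lem}\label{l:sa}
If $V$ satisfies \eqref{e:sym}, then $T(\ii\si)$ is self-adjoint for $\si\ge z_0$.
\end{lem}

\begin{proof}
The operator $G=G(\ii\si)$ is self-adjoint and commutes with $\PP$, and $\overline V=\PP V\PP$. Hence
\[
W^*=\overline V(I+G\overline V)^{-1}=(I+\overline VG)^{-1}\overline V=\PP W\PP .
\]
So $\PP W$ is self-adjoint, and the claim follows from \eqref{e:Tim}.
\end{proof}

\begin{lem}\label{l:kernel}
For all large $\si$, the kernel of $T(\ii\si)$ satisfies
\[
|T(\ii\si;\om,\theta)|\le C\si^{m-2}e^{a\si|\om-\theta|},\qquad\om,\theta\in\Sp .
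\]
\end{lem}

\begin{proof}
Put $e_\theta(x)=e^{-\si x\cdot\theta}$. By \eqref{e:T}, the kernel equals
\begin{equation}\label{e:ker}
\pm\gamma\si^{m-2}\int_\BB e^{\si x\cdot\om}\,(W(\ii\si)e_\theta)(x)\,dx .
\end{equation}
Let $g_\si=\int_0^\infty e^{-\si^2t}(4\pi t)^{-m/2}e^{-|x|^2/4t}\,dt>0$ be the fundamental solution of $-\Delta+\si^2$. Gaussian integration gives
\[
\int_{\RR^m}g_\si(x)e^{\mu\theta\cdot x}\,dx=\frac1{\si^2-\mu^2},\qquad0\le\mu<\si .
\]
The operator $G_\theta:=e_\theta^{-1}G(\ii\si)e_\theta$ in $L^2(\BB)$ has the kernel
\[
g_\si(x-y)e^{\si\theta\cdot(x-y)}\le e^{2a}g_\si(x-y)e^{(\si-1)\theta\cdot(x-y)} .
\]
By Young's inequality, $\|G_\theta\|\le e^{2a}/(2\si-1)$. So $\|VG_\theta\|\le1/2$ for large $\si$, uniformly in $\theta$. Consequently $W(\ii\si)e_\theta=e_\theta h_\theta$, where the function $h_\theta=(I+VG_\theta)^{-1}V$ satisfies $\|h_\theta\|_{L^2}\le2\|V\|_{L^2}$. It remains to insert this into \eqref{e:ker}.
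\end{proof}

\begin{lem}\label{l:pinch}
Let $T$ be a compact self-adjoint operator with exactly $\nu$ eigenvalues in $(-\infty,-1)$, counted with multiplicity. Let $P_1,\dots,P_q$ be orthogonal projections with $\sum_lP_l=I$, and suppose that $\|P_lTP_l\|\le\Lambda$ for all $l$. Then
\[
\n\big(q(\Lambda+1);T\big)\le(q+1)\nu .
\]
\end{lem}

\begin{proof}
Write $T=T_+-T_-$, where $T_\pm\ge0$ are the positive and negative parts. Let $X$ be the spectral subspace of $T$ for $(-\infty,-1)$, and put $Y:=\sum_lP_lX$. Then $\dim Y\le q\nu$.

Let $f\perp Y$. Then $P_lf\perp X$ for each $l$, and so
\[
\|T_+^{1/2}P_lf\|^2=\langle TP_lf,P_lf\rangle+\langle T_-P_lf,P_lf\rangle\le(\Lambda+1)\|P_lf\|^2 .
\]
It follows that
\[
\langle Tf,f\rangle\le\|T_+^{1/2}f\|^2\le q\sum_l\|T_+^{1/2}P_lf\|^2\le q(\Lambda+1)\|f\|^2 .
\]
By the min--max principle, at most $q\nu$ eigenvalues of $T$ exceed $q(\Lambda+1)$. At most $\nu$ eigenvalues are less than $-q(\Lambda+1)$.
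\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}

For $\si\ge z_0$ the operator $T(\ii\si)$ is compact and, by Lemma \ref{l:sa}, self-adjoint. Let $\nu(\si)$ be the number of its eigenvalues in $(-\infty,-1)$.

Take $c_*$ from Theorem \ref{t:sing}. Partition $\Sp$ into $q$ Borel sets of diameter at most $c_*/(2a)$, where $q$ depends only on $m$, $a$ and $c_*$. Let $P_1,\dots,P_q$ be the multiplications by their indicator functions.

Let $R$ be large and let $\si_2\in[c_*R,R]$ be the point given by Theorem \ref{t:sing}. By Lemma \ref{l:kernel},
\[
\|P_lT(\ii\si_2)P_l\|\le\Lambda:=CR^{m-2}e^{c_*R/2}.
\]
For large $R$ we have $q(\Lambda+1)\le e^{c_*R}$. Hence Lemma \ref{l:pinch} and Theorem \ref{t:sing} give
\[
\nu(\si_2)\ge2cR^{m-1},\qquad c:=\frac{c_*}{2(q+1)} .
\]
Choose $\delta\in(0,c_*)$ with $2(8a\delta)^{m-1}\le c$, and put $\si_1:=\delta R$. By \eqref{e:few}, $\nu(\si_1)\le cR^{m-1}$ for large $R$.

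Let $\tau_1(\si)\le\tau_2(\si)\le\dots$ be the negative eigenvalues of $T(\ii\si)$, followed by zeros if there are only finitely many. Each $\tau_j$ is continuous by the min--max principle. If $\nu(\si_1)<j\le\nu(\si_2)$, then $\tau_j(\si_1)\ge-1>\tau_j(\si_2)$. So $\tau_j$ takes the value $-1$ at some point of $[\si_1,\si_2]$. A given point $\si$ can serve in this way for at most $\dim\ker S(\ii\si)$ indices $j$. Therefore
\[
\sum_{\si\in[\si_1,\si_2]}\dim\ker S(\ii\si)\ge\nu(\si_2)-\nu(\si_1)\ge cR^{m-1}.
\]
Lemma \ref{l:mult} completes the proof. \qed

\subsection{Examples and sharpness}

The next example and Section \ref{s:osc} use one more standard fact, see \cite[Section 2]{CH08}. It was not needed for Theorem \ref{t:main}.

\begin{itemize}
\item[(R4)] If $z\in\CC_+$ and $|z|$ is large enough, then the order of the zero of $\det S$ at $z$ equals the multiplicity of $-z$ in $\Si(H_V)$.
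\end{itemize}

\begin{ex}\label{ex:ball}
Let $V=g>0$ for $|x|<1$ and $V=0$ otherwise. We check that the number of antibound states of modulus at most $R$ is $O(R^{m-1})$. The argument is the dilation argument used in \cite{LP69} for star-shaped obstacles.

The operator $T(\ii\si)$ acts on the spherical harmonics of degree $l$ as a real scalar $\lambda_l(\si)$. Let $Y$ be such a harmonic of norm $1$, and put $h(y)=\int_\Sp e^{-y\cdot\om}Y(\om)\,d\om$. For $V\ge0$,
\[
\langle W(\ii\si)f,f\rangle=\min_{v\in H^1(\RR^m)}\int\big(V|f-v|^2+|\nabla v|^2+\si^2|v|^2\big)\,dx .
\]
So \eqref{e:Tim} and the substitution $y=\si x$ give
\[
\gamma^{-1}|\lambda_l(\si)|=\min_{v\in H^1(\RR^m)}\Big(\frac g{\si^2}\int_{|y|<\si}|h-v|^2\,dy+\|\nabla v\|_{L^2}^2+\|v\|_{L^2}^2\Big).
\]
Let $v$ be the minimizer and $w=h-v$. The derivative of the right-hand side in $\si$ equals
\[
\frac g{\si^2}\Big(\int_{|y|=\si}|w|^2-\frac2\si\int_{|y|<\si}|w|^2\Big).
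\]
In the ball $|y|<\si$ we have $w\not\equiv0$ and $\Delta w=(1+g\si^{-2})w$. Hence $|w|^2$ is subharmonic there, and $\int_{|y|<\si}|w|^2\le\frac\si m\int_{|y|=\si}|w|^2$. As $m\ge3$, the derivative is positive.

Thus $1+\lambda_l$ has at most one zero, and this zero is simple. If it lies in $(0,R]$, then $|\lambda_l(R)|\ge1$. The claim follows from (R4) and \eqref{e:few}.
\end{ex}

\begin{ex}\label{ex:chr}
Write $x=(r\cos\varphi,r\sin\varphi,x')$. Christiansen \cite{C06} proved that a potential $e^{\ii\varphi}V_1(r)V_2(x')$ with bounded compactly supported $V_1,V_2$ has no resonances.

Let $\mathcal I\ne\pm I$ be an orthogonal involution of $\RR^m$. Choose orthonormal coordinates in which $\mathcal I$ is diagonal, preserves $x_1$, and reverses $x_2$. Let $V_1$ and $V_2$ be the indicator functions of $\{r<1\}$ and $\{|x'|<1\}$. The resulting potential satisfies $V(\mathcal Ix)=\overline{V(x)}$ and has no resonances. So, among the symmetries $V\circ\mathcal I=\overline V$, only reality ($\mathcal I=I$) and \eqref{e:sym} ($\mathcal I=-I$) force resonances to exist.
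\end{ex}

\section{Resonances away from the imaginary axis}\label{s:osc}

Theorem \ref{t:osc} follows from Theorem \ref{t:main} and a cancellation property that holds for all potentials.

Take $z_1\ge z_0$ so large that (R4) holds for $|z|\ge z_1$ and $\|T(x)\|\le1/2$ for real $x$ with $|x|\ge z_1$. We may assume that $\det S$ has no zeros on the semicircle $\{|z|=z_1,\ \im z\ge0\}$. Let $\Si'$ be the multiset of resonances $k\in\CC_-$ with $|k|>z_1$.

\begin{lem}\label{l:sum}
As $\si\to+\infty$,
\[
\sum_{k\in\Si'}\re\,(\si+\ii k)^{-m-1}=O(\si^{-3}).
\]
\end{lem}

\begin{proof}
The series converges absolutely by \eqref{e:upper}. Put $\Omega=\{z\in\CC_+:|z|>z_1\}$ and $v=\log|\det S|$.

The inequality $|\det S|\le\prod_j(1+s_j(T))$, Lemma \ref{l:E} and \eqref{e:W} give $v(z)\le C|z|^m$ in $\Omega$. Indeed, the first $O(|z|^{m-1})$ factors are at most $e^{C|z|}$ each, and the product of the others is bounded.

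On the real part of $\partial\Omega$, the function $\ell(x)=\tr\log S(x)$ is a continuous branch of $\log\det S(x)$. Since $E(x)$ and $E'(x)$ are uniformly bounded in $\Sf_2$,
\[
|\ell(x)|\le2\|T(x)\|_{\Sf_1}\le C|x|^{m-2}.
\]
There $v=\re\ell$, and the normal derivative of $v$ is $\pm\partial_x\im\ell$.

Let $\phi$ be smooth on $\overline\Omega$ and vanish for large $|z|$. Green's formula, (R4), and an integration by parts along the real axis give
\begin{multline}\label{e:green}
\Big|2\pi\sum_{k\in\Si'}\phi(-k)-\int_\Omega v\,\Delta\phi\Big|\\
\le C\int_{|x|\ge z_1}|x|^{m-2}|\nabla\phi(x)|\,dx+C\max_{|z|=z_1,\ \im z\ge0}(|\phi|+|\nabla\phi|).
\end{multline}

We first estimate $v$ in the mean. Take $w\in C_\comp^\infty(0,\infty)$ with $w\ge0$ and $w=1$ on $[1,2]$. Put
\[
\phi(z)=\int_{|z|/t}^\infty s\log\frac{st}{|z|}\,w(s)\,ds .
\]
Then $\phi\ge0$, $\Delta\phi=t^{-2}w(|z|/t)$, $|\nabla\phi|\le C/|z|$, and $\phi=0$ for $|z|\ge Ct$. So \eqref{e:green} yields $\int_\Omega v\,w(|z|/t)\ge-Ct^m$ for large $t$. Combining this with the upper bound on $v$, we get
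\begin{equation}\label{e:L1}
\int_{\Omega\cap\{t\le|z|\le2t\}}|v|\le Ct^{m+2}.
\end{equation}

Now apply \eqref{e:green} to $\phi(z)=\chi(|z|/t)\re\,(\si-\ii z)^{-m-1}$ with $t\ge\si\ge z_1$. Here $\chi$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. The function $\Delta\phi$ is $O(t^{-m-3})$ and is supported in $\{t\le|z|\le2t\}$. By \eqref{e:L1}, $\int_\Omega v\Delta\phi\to0$ as $t\to\infty$. Also $|\nabla\phi(z)|\le C(\si+|z|)^{-m-2}$ on $\overline\Omega$, so the right-hand side of \eqref{e:green} is $O(\si^{-3})$ uniformly in $t$. It remains to let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:osc}]
Consider the sum in Lemma \ref{l:sum}. If $|\Arg(\ii k)|<\pi/(2m+2)$, then $\si+\ii k$ satisfies the same inequality, so the corresponding term is positive. By Theorem \ref{t:main} with $R=\si$, these terms contribute at least
\[
c\si^{m-1}(2\si)^{-m-1}=2^{-m-1}c\,\si^{-2}.
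\]
Suppose that $\N_V^\osc(R)=o(R^{m-1})$. Since $|\si+\ii k|^2\ge\si^2+|k|^2$ for $k\in\CC_-$, the absolute values of the other terms add up to at most
\[
\int_0^\infty(\si^2+t^2)^{-\frac{m+1}2}\,d\N_V^\osc(t)=o(\si^{-2}).
\]
This contradicts Lemma \ref{l:sum}.
\end{proof}

\section{Discussion of the remaining gap}\label{s:dis}

It was suggested in \cite{AK19} that methods for proving lower bounds be tested on point interactions. For $N$ point interactions the operator $T(z)$ has rank at most $N$, so Lemma \ref{l:high} fails. This is the place where our argument separates potentials from perturbations of finite rank: a nonzero potential scatters in a number of channels proportional to $\rho^{m-1}$ at the frequency $\rho$.

Two restrictions remain. The first is the symmetry. Let $\mathcal J$ be the antipodal map on $L^2(\Sp)$. For a general real potential, \eqref{e:Tim} shows only that $\mathcal JS(\ii\si)$ is self-adjoint. This operator has infinitely many eigenvalues of each sign, and its crossings through zero in opposite directions may cancel. Theorem \ref{t:sing} and Lemma \ref{l:kernel} still hold, but we do not know how to derive a lower bound for $\N_V$ from them.

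The second restriction is the exponent. Under \eqref{e:sym}, Theorem \ref{t:sing} shows that the large eigenvalues of $S(\ii\si)$ have a product of modulus at least $e^{cR^m}$. This is the size of $\det S$ that corresponds to the conjectured order $m$. However, our estimates do not exclude eigenvalues of $S(\ii\si)$ that stay extremely close to zero on long intervals of $\si$ and compensate this product. Counting sign changes is insensitive to such eigenvalues, but by \eqref{e:few} it cannot detect more than $O(R^{m-1})$ resonances. Whether every nonzero even real potential has order of growth exactly $m$ is not settled here.

\begin{thebibliography}{99}
\small

\bibitem{AK19} S. Albeverio, I.M. Karabash, On the multilevel internal structure of the asymptotic distribution of resonances, J. Differential Equations 267 (2019), 6171--6197.

\bibitem{C99} T. Christiansen, Some lower bounds on the number of resonances in Euclidean scattering, Math. Res. Lett. 6 (1999), 203--211.

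\bibitem{C05} T. Christiansen, Several complex variables and the distribution of resonances in potential scattering, Comm. Math. Phys. 259 (2005), 711--728.

\bibitem{C06} T. Christiansen, Schr\"odinger operators with complex-valued potentials and no resonances, Duke Math. J. 133 (2006), 313--323.

\bibitem{C15} T.J. Christiansen, Lower bounds for resonance counting functions for Schr\"odinger operators with fixed sign potentials in even dimensions, J. Spectr. Theory 5 (2015), 571--597.

\bibitem{CH05} T. Christiansen, P.D. Hislop, The resonance counting function for Schr\"odinger operators with generic potentials, Math. Res. Lett. 12 (2005), 821--826.

\bibitem{CH08} T.J. Christiansen, P.D. Hislop, Resonances for Schr\"odinger operators with compactly supported potentials, Journ\'ees \'Equations aux d\'eriv\'ees partielles (2008), Exp. no. 3; arXiv:0901.1103.

\bibitem{Cu26a} T. Cunningham, Schr\"odinger operators with generic potentials achieve maximal resonance density, arXiv:2606.09358, 2026.

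\bibitem{Cu26b} T. Cunningham, Distribution of zeros of holomorphic functions and resonances in logarithmic regions for Schr\"odinger operators on Euclidean space, arXiv:2608.23306, 2026.

\bibitem{DV14} T.-C. Dinh, D.-V. Vu, Asymptotic number of scattering resonances for generic Schr\"odinger operators, Comm. Math. Phys. 326 (2014), 185--208.

\bibitem{DZ19} S. Dyatlov, M. Zworski, Mathematical theory of scattering resonances. Graduate Studies in Mathematics 200, American Mathematical Society, 2019.

\bibitem{H02} M. Hayashi, Optimal sequence of quantum measurements in the sense of Stein's lemma in quantum hypothesis testing, J. Phys. A 35 (2002), 10759--10773.

\bibitem{Kh57} N.N. Khuri, Analyticity of the Schr\"odinger scattering amplitude and nonrelativistic dispersion relations, Phys. Rev. 107 (1957), 1148--1156.

\bibitem{LP69} P.D. Lax, R.S. Phillips, Decaying modes for the wave equation in the exterior of an obstacle, Comm. Pure Appl. Math. 22 (1969), 737--787.

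\bibitem{M83} R.B. Melrose, Polynomial bound on the number of scattering poles, J. Funct. Anal. 53 (1983), 287--303.

\bibitem{MS84} G. Perla Menzala, T. Schonbek, Scattering frequencies for the wave equation with a potential term, J. Funct. Anal. 55 (1984), 297--322.

\bibitem{SaB01} A. S\'a Barreto, Remarks on the distribution of resonances in odd dimensional Euclidean scattering, Asymptot. Anal. 27 (2001), 161--170.

\bibitem{SZ96} A. S\'a Barreto, M. Zworski, Existence of resonances in potential scattering, Comm. Pure Appl. Math. 49 (1996), 1271--1280.

\bibitem{SmZ16} H.F. Smith, M. Zworski, Heat traces and existence of scattering resonances for bounded potentials, Ann. Inst. Fourier 66 (2016), 455--475.

\bibitem{V97} A. Vasy, Scattering poles for negative potentials, Comm. Partial Differential Equations 22 (1997), 185--194.

\bibitem{Z89a} M. Zworski, Sharp polynomial bounds on the number of scattering poles of radial potentials, J. Funct. Anal. 82 (1989), 370--403.

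\bibitem{Z89b} M. Zworski, Sharp polynomial bounds on the number of scattering poles, Duke Math. J. 59 (1989), 311--323.

\bibitem{Z17} M. Zworski, Mathematical study of scattering resonances, Bull. Math. Sci. 7 (2017), 1--85.

\end{thebibliography}
\end{document}
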